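\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{On the chromatic number of normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larman and Rogers colored Euclidean $n$-space with $(3+o(1))^n$ colors so that no color class contains two points at distance $1$. For an arbitrary norm, the best known bound has been $(4+o(1))^n$. We prove that the bound of Larman and Rogers holds for every norm. We also prove that the plane normed by a regular $2m$-gon needs at least five colors for every $m\geq 13$. Together with the known cases, this shows that the square and the hexagon are the only regular polygons for which four colors suffice.
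\end{abstract}

\maketitle

\section{Introduction}

A coloring of a normed space $(\R^n,\Vert\cdot\Vert)$ is \textit{proper} if points at distance $1$ always receive different colors. The \textit{chromatic number} $\chi(\R^n,\Vert\cdot\Vert)$ is the least number of colors in a proper coloring, and $\chi_m(\R^n,\Vert\cdot\Vert)$ is the least number when the color classes must be measurable. A color class \textit{avoids distance $1$}, and we write $m_1(\R^n,\Vert\cdot\Vert)$ for the supremum of the densities of measurable sets with this property.

For the Euclidean norm, Larman and Rogers \cite{LR} proved in 1972 that $\chi\leq(3+o(1))^n$, and Prosanov \cite{Pro} later gave another proof. The base $3$ was lowered only this year, to $3\sqrt3/2$, by Hoffman \cite{Hof}; a short proof is given by Davies \cite{Dav}. These arguments rely on Euclidean geometry, and in particular on the fact that bisectors are hyperplanes.

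For other norms the chromatic number varies widely. It is at most $2n$ for a typical norm \cite{ABD}, and it equals $2^n$ when the unit ball is a cube or the Vorono\"\i\ region of the lattice $A_n$ \cite{BBMP}. Regarding upper bounds valid for all norms, F\"uredi and Kang \cite{FK} obtained $(5+o(1))^n$, and Kupavskii \cite{Kup} obtained $(4+o(1))^n$ in 2011. To our knowledge, the latter bound has not been improved. The base $4$ is what one gets by halving the balls of a packing of density about $2^{-n}$, and no exponentially denser packings are known in general.

\begin{ques}
Does the bound of Larman and Rogers hold for every norm?
\end{ques}

Our main result is that it does.

\begin{theo}\label{main}
For every $n\geq2$ and every norm on $\R^n$,
$$m_1(\R^n,\Vert\cdot\Vert)\geq\frac1{3^n}\qquad\text{and}\qquad
\chi(\R^n,\Vert\cdot\Vert)\leq\chi_m(\R^n,\Vert\cdot\Vert)\leq 12\,n\ln(2n)\,3^n.$$
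\end{theo}

Our second result is a lower bound in the plane. Chilakamarri \cite{Chi} showed that every normed plane has $4\leq\chi\leq7$, with $\chi=4$ when the unit ball is a parallelogram or a hexagon. For the Euclidean plane, de Grey \cite{dG} proved $\chi\geq5$, and $\chi\geq6$ is proved in \cite{OAI}. For the regular $2m$-gon, Exoo, Fisher and Ismailescu \cite{EFI} proved $\chi\geq5$ when $m=4,5,6$, and Wong \cite{Wong} did so when $7\leq m\leq12$. These proofs treat each polygon separately by computer, and leave infinitely many cases open. We settle the remaining cases without a computer.

\begin{theo}\label{plane}
If $\cP$ is a regular $2m$-gon with $m\geq13$, then $\chi(\R^2,\Vert\cdot\Vert_\cP)\geq5$.
\end{theo}

Combined with the results of \cite{Chi,EFI,Wong} just quoted, this gives:

\begin{coro}
The plane normed by a regular $2m$-gon has a proper $4$-coloring if and only if $m\in\{2,3\}$, that is, if and only if the polygon tiles the plane.
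\end{coro}

We do not determine the best possible base in Theorem \ref{main}, which lies between $2$ and $3$, nor the exact chromatic numbers in Theorem \ref{plane}. For $m\leq 11$, Geh\'er \cite{Geh} showed that six colors suffice.

Our arguments are related to the method of Bachoc, Bellitto, Moustrou and P\^echer \cite{BBMP}, who build on an idea of Shiryaev. They use an auxiliary graph to cut a set avoiding distance $1$ into blocks with disjoint neighborhoods. Its density is then at most the \textit{local density} of a block in its neighborhood. For Theorem \ref{main} we prove a converse: the local density of a block in its \textit{second} neighborhood can always be achieved. A ball of radius $1/2$ has local density $2^{-n}$ in the ball of radius $1$, and $3^{-n}$ in the ball of radius $3/2$. To achieve the latter value, we let the blocks arrive in random order and keep only part of each. This device comes from the random partitions of C\u{a}linescu, Karloff and Rabani \cite{CKR}, where ratios of volumes of balls play the same role; see also Mendel and Naor \cite{MN}.

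For Theorem \ref{plane} we work, as in \cite{BBMP}, on a lattice where the flat sides of the unit ball turn short auxiliary steps into exact unit distances. In the neighborhood of a monochromatic block we find a point that behaves as if it had two colors. Such points go back to Falconer's work on measurable colorings \cite{Fal}. The idea of obtaining them from Gallai's theorem, through almost monochromatic configurations, is due to Frankl, Hubai and P\'alv\"olgyi \cite{FHP}. We then show that the other two colors alternate along six arcs around this point, which leaves a triangle with only two available colors. To our knowledge, alternating arcs are put to a similar use in \cite{OAI}.

Section \ref{prelims} contains preliminaries. Theorem \ref{main} is proved in Section \ref{general}, and Theorem \ref{plane} in Section \ref{polygons}.

\section{Preliminaries}\label{prelims}

\subsection{Blocks and their local density}

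We denote by $K$ the open unit ball of the norm. The \textit{density} of a measurable set $A\subset\R^n$ is the upper limit of $\Vol(A\cap[-R,R]^n)/(2R)^n$ as $R\to\infty$. We say that $A$ \textit{avoids} an interval if no distance between two points of $A$ lies in that interval.

The argument of \cite{BBMP} applies to every norm once a whole interval is forbidden. We record it in this form, since Lemma \ref{converse} below is its converse.

\begin{prop}\label{blocks}
If $b>1$, a measurable set $A$ avoiding $[1,b]$ has density at most $b^{-n}$.
\end{prop}

\begin{proof}
Join two points of $A$ when their distance is less than $b-1$, and call the connected components \textit{blocks}. Along a path, the distance to the starting point cannot jump over $[1,b]$. So each block $C$ satisfies $C-C\subset K$, and the Brunn--Minkowski inequality gives $\Vol(C)\leq\Vol(\frac12K)$. The neighborhoods $N[C]=C+\frac{b-1}2K$ are open, disjoint and of bounded diameter, and $C=A\cap N[C]$. By the same inequality,
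$$\Vol(N[C])^{1/n}\geq\Vol(C)^{1/n}+(b-1)\Vol(\tfrac12K)^{1/n}\geq b\Vol(C)^{1/n}.$$
We conclude by summing over the blocks that meet a large cube.
\end{proof}

\subsection{Two results on finite partitions}

These are used only in Section \ref{polygons}. The first is \textit{Gallai's theorem} (see \cite{GRS}): for every finite $B\subset\Z^r$ and every $k$, there is a finite $F\subset\Z^r$ such that every $k$-coloring of $F$ contains a monochromatic set $x_0+dB$, with $x_0\in\Z^r$ and $d$ a positive integer. The second will replace any assumption of measurability.

\begin{lemm}\label{recur}
In every finite partition of $\R$, some class $T$ contains a point $\tau_0$ such that, for every $r>0$, the set $(T-\tau_0)\cap(-r,r)$ generates the additive group $\R$.
\end{lemm}

\begin{proof}
Suppose that this fails for a partition $T_1,\dots,T_k$. Then every point of $T_l$ has a neighborhood in which $T_l$ is contained in a coset of a proper subgroup. Shrinking an interval once for each class, we obtain a nonempty open interval $I$ and proper subgroups $H_l$ such that each $T_l\cap I$ is contained in a coset of $H_l$.

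Choose $d_l\notin H_l$ and put $\delta_l=d_l/N!$, with $N\geq k$. None of $\delta_l,2\delta_l,\dots,k\delta_l$ belongs to $H_l$, because $d_l$ is an integer multiple of each of them. Fix $\tau\in I$, and let $s_1,\dots,s_k$ be independent and uniform in $\{0,\dots,k\}$. For $N$ large, the point $\tau+\sum_l s_l\delta_l$ always lies in $I$. When the other coefficients are fixed, at most one value of $s_l$ puts this point in $T_l$. So it belongs to some class with probability at most $k/(k+1)$, which is absurd.
\end{proof}

\section{Arbitrary norms}\label{general}

\subsection{Achieving the local density}

We first construct a random set made of blocks of diameter at most $a$, whose mutual distances are at least $b$.

\begin{lemm}\label{converse}
Let $0<a\leq b$, and let $\Lambda\subset\R^n$ be a lattice whose nonzero vectors have norm greater than $a+2b$. There is a random $\Lambda$-periodic Borel set $A$ that avoids $[a,b]$ and satisfies
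$$\mathbb P(x\in A)=\left(\frac a{a+2b}\right)^n\qquad\text{for every }x\in\R^n.$$
\end{lemm}

\begin{proof}
Put $r=a/2$ and $R=r+b$. Let $Z_1,Z_2,\dots$ be independent uniformly random cosets of $\Lambda$ in $\R^n$, and let $d_i(x)$ be the distance from $x$ to $Z_i$. Define
$$A_i=\{x\mid d_i(x)<r,\text{ and }d_j(x)\geq R\text{ for all }j<i\},\qquad A=\bigcup_{i\geq1}A_i.$$

Let $x\in A_i$ and $y\in A_j$, with $j\leq i$. If $j<i$, then
$$\Vert x-y\Vert\geq d_j(x)-d_j(y)>R-r=b.$$
If $j=i$, each of $x$ and $y$ is at distance less than $r$ from a point of $Z_i$. When these two points coincide, $\Vert x-y\Vert<2r=a$. Otherwise $\Vert x-y\Vert>2R-2r>b$. Hence $A$ avoids $[a,b]$.

The balls of radius $R$ centered at the points of a coset are disjoint. So, if $v=\Vol(K)/\det\Lambda$, we have $\mathbb P(d_i(x)<s)=vs^n$ for $0<s\leq R$. The sets $A_i$ are disjoint, and therefore
$$\mathbb P(x\in A)=\sum_{i\geq1}vr^n(1-vR^n)^{i-1}=\frac{r^n}{R^n}.$$
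\end{proof}

The condition $x\in A$ is jointly measurable in $x$ and the cosets. By Fubini's theorem, the expected density of $A$ is also $(a/(a+2b))^n$. Taking $a=1$ and using Proposition \ref{blocks}, we obtain:

\begin{coro}\label{interval}
For every norm on $\R^n$ and every $b\geq1$, the supremum of the densities of measurable sets avoiding $[1,b]$ lies between $(2b+1)^{-n}$ and $b^{-n}$. Moreover, every set of $N$ points contains at least $(2b+1)^{-n}N$ points that avoid $[1,b]$.
\end{coro}

\subsection{From density to colorings}

It remains to cover the space by such sets. We use the standard random covering argument on a fine grid, as in \cite{Dav}.

\begin{proof}[Proof of Theorem \ref{main}]
The bound on $m_1$ is the case $b=1$ of Corollary \ref{interval}.

By Auerbach's lemma, we may choose coordinates in which $\Vert x\Vert_\infty\leq\Vert x\Vert\leq\Vert x\Vert_1$. We apply Lemma \ref{converse} with $a=1-1/n$, $b=1+1/n$ and $\Lambda=4\Z^n$, which is allowed because $a+2b<4$. Each point belongs to $A$ with probability
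$$p=\frac1{3^n}\cdot\frac{(1-1/n)^n}{(1+1/(3n))^n}\geq\frac1{4e^{1/3}\,3^n}>\frac1{5.6\cdot3^n}.$$

The grid $V=n^{-2}\Z^n$ has $(2n)^{2n}$ points modulo $\Lambda$. Take $k=\lfloor12n\ln(2n)3^n\rfloor$ independent copies of $A$. Since $kp>2n\ln(2n)$, the probability that they fail to cover $V$ is at most $(2n)^{2n}e^{-kp}<1$. So $V$ has a $k$-coloring in which every class avoids $[a,b]$.

Give each $x\in\R^n$ the color of the point of $V$ obtained by rounding its coordinates to the nearest multiples of $n^{-2}$, with ties rounded up. This coloring is measurable, and rounding moves a point by at most $1/(2n)$. Two points at distance $1$ are thus rounded to points whose distance lies in $[a,b]$, and they receive different colors.
\end{proof}

\section{Regular polygon norms in the plane}\label{polygons}

Let $m\geq13$. We identify $\R^2$ with $\C$ and put $\zeta=\exp(\pi\sqrt{-1}/m)$. Let $\cP$ be the regular $2m$-gon centered at $0$, with inradius $1$ and sides parallel to $1,\zeta,\dots,\zeta^{m-1}$. We write $\Vert\cdot\Vert$ for its norm and $|\cdot|$ for the Euclidean norm, so that
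$$\Vert x\Vert\leq|x|\leq1.0074\,\Vert x\Vert.$$
Two points $x,y$ are \textit{adjacent} if $\Vert x-y\Vert=1$. Otherwise, distances in this section are Euclidean unless another norm is indicated. Angles are measured in degrees. Note that the sides of $\cP$ are shorter than $1$ in both norms.

\subsection{Inscribed hexagons}

\begin{lemm}\label{hexagon}
Every $e\in\partial\cP$ is adjacent to exactly one point $Se\in\partial\cP$ with $\det(e,Se)>0$. The map $S$ is an orientation-preserving bi-Lipschitz homeomorphism of $\partial\cP$, and:
\begin{itemize}
\item[(a)] $S^2e=Se-e$ and $S^3e=-e$;
\item[(b)] sides containing $S^{-1}e$, $e$ and $Se$ are pairwise nonparallel;
\item[(c)] on the counterclockwise arc from $e$ to $-e$, we have $\Vert y-e\Vert<1$ when $y$ comes before $Se$, and $\Vert y-e\Vert>1$ when $y$ comes after $Se$;
\item[(d)] the angle from $e$ to $Se$ lies between $59.5$ and $60.5$.
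\end{itemize}
\end{lemm}

\begin{proof}
The $\Vert\cdot\Vert$-length of a chord of $\cP$ parallel to $e$ is a concave function of its position. It equals $2$ at the center and is less than $1$ at the two extremes. So there is exactly one chord of length $1$ to the left of the line $\R e$, and this chord is $[Se-e,Se]$. This proves existence and uniqueness, from which (a), (c) and the continuity of $S$ follow. Since $S^3=-\mathrm{id}$, the map $S$ is an orientation-preserving homeomorphism.

Up to sign, any two of $S^{-1}e,e,Se$ are adjacent, whereas points on the same side or on opposite sides are not. This proves (b). On each of the finitely many arcs where $e$, $Se$ and $Se-e$ stay on fixed sides, $Se$ is the solution of two independent linear equations and is an affine function of $e$. Hence $S$ and $S^{-1}=S^5$ are Lipschitz. Finally, (d) follows from the law of cosines, because the triangle $0,e,Se$ has Euclidean side lengths in $[1,1.0074]$.
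\end{proof}

\subsection{Split points}

Let $c$ be a coloring. We say that a point $q$ is \textit{$\varepsilon$-split of type $(a,b,i)$} if $c(q)=b\neq a$ and, for every $j\in\{0,\dots,m-1\}\setminus\{i\}$, the line $q+\R\zeta^j$ contains a point $p_j$ of color $a$ with $|p_j-q|\leq\varepsilon$. When $c$ is proper, such a point has the following property:

\begin{quote}
(Property S)\quad If $e$ lies on a side of $\cP$ not parallel to $\zeta^i$, at distance at least $\varepsilon$ from its ends, then $c(q+e)\notin\{a,b\}$.
\end{quote}

Indeed, if this side is parallel to $\zeta^j$, it also contains $q+e-p_j$. So $q+e$ is adjacent to both $q$ and $p_j$.

\begin{lemm}\label{split}
For all $M>1$ and $\eta>0$, there is a finite list of triples $(q,q',\varepsilon)$, each satisfying $0<M\varepsilon<|q-q'|<\eta$, with the following property. For every proper $4$-coloring of the plane, the list contains a triple in which $q$ and $q'$ are $\varepsilon$-split of the same type.
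\end{lemm}

\begin{proof}
The group $\cO=\Z[\zeta]$ is free abelian of finite rank, so it is a lattice in $W=\cO\otimes\R$. Choose a scalar product on $W$ whose norm $|\cdot|_*$ satisfies $|x|\leq|x|_*$ on $\cO$. Let $G_j$ be a finite generating set of $\cO\cap\R\zeta^j$. For $i\neq j$, the numbers $\zeta^i,\zeta^j$ form a basis of $\Q(\zeta)$ over $\Q(\zeta)\cap\R$, so $G_i\cup G_j$ spans $W$. By compactness of the unit sphere of $W$, every large enough $N$ satisfies:
\begin{equation}\label{normal}
\text{if }|\nu|_*=N\text{ and }i\neq j,\text{ then }2|\langle g,\nu\rangle|>|g|_*^2\text{ for some }g\in G_i\cup G_j.
\end{equation}
Fix such an $N$ that also exceeds $|1|_*$, $|\zeta|_*$ and $|g|_*$ for all $g\in\bigcup_j G_j$.

\textit{Step 1: the neighborhood of a block.} Consider a coloring of $\cO$ and a color $a$. Call $x\in\cO$ \textit{full} if every $y\in\cO$ with $|y-x|_*\leq N$ has color $a$. Suppose that $x$ is full and that some $x'\in\{x\pm1,x\pm\zeta\}$ is not. The segment of $W$ from $x$ to $x'$ then contains a point $y$ whose $|\cdot|_*$-distance to the set of lattice points not colored $a$ is exactly $N$. Let $q$ be a nearest such lattice point, and put $\nu=q-y$. By \eqref{normal}, for all $j$ but at most one there is $g\in\pm G_j$ with $|\nu+g|_*<N$, so that $q+g$ has color $a$. Thus $q$ is $N$-split of some type $(a,b,i)$, and $|q-x|\leq|q-x|_*\leq2N$.

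\textit{Step 2: finding a block.} Let $L$ be an integer, large in terms of $m$, $M$ and $N$. Let $Q=\{s+t\zeta\mid s,t\in\Z,\ 0\leq s,t<L\}$, and let $B$ consist of the points of $\cO$ within $|\cdot|_*$-distance $N$ of $Q$. Gallai's theorem gives finitely many pairs $(x_0,d)$, say with $d\leq D$, such that every $4$-coloring of $\cO$ is constant on one of the sets $x_0+dB$. Let $u$ be the positive real number with $\Vert u\Vert=1$, and put $\delta=u/H$, where $H$ is a large multiple of $D!$.

Given a proper $4$-coloring $c$ of the plane, we can choose one of these pairs so that the coloring
$$c'(x)=c\big(\delta(x_0+dx)\big)\qquad(x\in\cO)$$
takes a constant value $a$ on $B$. The integer $h=H/d$ satisfies $\delta dh=u$, so $c'$ never takes the value $a$ on $B+h$. Hence all points of $Q$ are full, and no point of $Q+h$ is.

\textit{Step 3: two split points.} When $Q$ is translated by $1$, its number of full points changes by at most $L$. So for some integer $0\leq s\leq h$, the grid $Q+s$ has between $L^2/3$ and $2L^2/3$ full points. Call a row or column of this grid \textit{mixed} if it contains both a full point and a point that is not full. Either all rows are mixed, or some row is not, and then at least $L/3$ columns are mixed. As $L$ is large, we can select $3m+1$ parallel mixed lines whose mutual distances in $\C$ exceed $(M+4)N$.

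By Step 1, each of these lines has a grid point within distance $2N$ of an $N$-split point of $c'$. There are only $3m$ types with first entry $a$, so two of these split points have the same type. Their distance is greater than $MN$ and at most $2L+4N$. Their images $q,q'$ under $x\mapsto\delta(x_0+dx)$ are $\varepsilon$-split for $c$, with $\varepsilon=\delta dN$. If $H$ was chosen large enough,
$$M\varepsilon<|q-q'|\leq\delta D(2L+4N)<\eta.$$
The numbers $N,L,D,H$ do not depend on $c$, and all other choices were made in fixed finite sets. So only finitely many triples occur.
\end{proof}

\subsection{Six arcs and a triangle}

Let $e(\theta)$ be the point of $\partial\cP$ with polar angle $\theta$. For $\theta\in J=[-22.5,22.5]$ and $k$ modulo $6$, put $e_k(\theta)=S^ke(\theta)$. By Lemma \ref{hexagon} (a) and (d), the polar angle of $e_k(\theta)$ is within $0.5$ of $\theta+60k$. Hence the arc $e_k(J)$ contains all polar angles within $22$ of $60k$. It misses the two horizontal sides, whose polar angles are within $90/m<7$ of $\pm90$.

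Call $\theta\in J$ \textit{critical} if it is an end of $J$ or if some $e_k(\theta)$ is a vertex of $\cP$. The finitely many critical values cut $J$ into intervals, which we call \textit{cells}.

\begin{lemm}\label{triangle}
There are three pairwise adjacent points $z_1,z_2,z_3$, each of which is adjacent to points $e_k(\theta)$ and $e_{k'}(\theta')$ with $k$ even, $k'$ odd, and $\theta,\theta'\in J$ not critical.
\end{lemm}

\begin{proof}
Start from the Euclidean unit triangle whose vertices have modulus $1/\sqrt3$ and polar angles $90$, $210$ and $330$. Let $z_1$ be its first vertex, and put $z_2=z_1+e(240)$ and $z_3=z_1+Se(240)$. These points are pairwise adjacent, and each is within $0.02$ of the corresponding Euclidean vertex.

Let $\alpha$ be the polar angle of one of the Euclidean vertices. The arcs $e_k(J)$ centered near the angles $\alpha-90$ and $\alpha+90$ have indices of opposite parity. Each of them contains points at angles $68$ and $112$ from $\alpha$. The distances from the Euclidean vertex to the corresponding points of the Euclidean unit circle are
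$$\Big(\frac43-\frac2{\sqrt3}\cos68^\circ\Big)^{1/2}<0.95\qquad\text{and}\qquad\Big(\frac43-\frac2{\sqrt3}\cos112^\circ\Big)^{1/2}>1.3.$$
Passing to $z_l$ and $\partial\cP$ changes these distances by less than $0.03$. So, on both arcs, $\Vert y-z_l\Vert$ takes values below and above $1$, and hence the value $1$. This remains true after a small translation of the triangle. We choose the translation so that no $z_l$ is adjacent to any of the finitely many points $e_k(\theta)$ with $\theta$ critical.
\end{proof}

\subsection{The colors of the six arcs}

Suppose now that $c$ is a proper $4$-coloring of the plane. Let $M$ be large and $\eta$ small, both in terms of $\cP$ only, and let $w$ be a vector parallel to no side of $\cP$. For each $\tau\in\R$, apply Lemma \ref{split} to the coloring $x\mapsto c(x+\tau w)$. The resulting triple and type define a finite partition of $\R$, to which we apply Lemma \ref{recur}. After a translation, we obtain points $q,q'$, a number $\varepsilon$ and a set $T\ni0$ such that:
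\begin{itemize}
\item $M\varepsilon<|q-q'|<\eta$;
\item the points $q+\tau w$ and $q'+\tau w$, for $\tau\in T$, are all $\varepsilon$-split of one type;
\item $T\cap(-r,r)$ generates $\R$ for every $r>0$.
\end{itemize}
Renaming the colors and rotating by a power of $\zeta$, we may assume that the type is $(1,2,0)$. The sides left out of Property S are then the horizontal ones.

The maps $e_k$ are bi-Lipschitz. So there is a constant $C_0$, depending only on $\cP$, such that all $e_k(\theta)$ are at distance at least $2\varepsilon$ from the ends of their sides whenever $\theta\in J$ is at distance at least $C_0\varepsilon$ from the critical values. Call such a $\theta$ \textit{safe}. For safe $\theta$, Property S shows that the six points $q+e_k(\theta)$ have color $3$ or $4$. They form a cycle of adjacent points, so their colors alternate. The same holds around $q'$. We put
$$\sigma(\theta)=c(q+e(\theta)),\qquad\sigma'(\theta)=c(q'+e(\theta)).$$

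\begin{lemm}\label{cell}
The functions $\sigma$ and $\sigma'$ are constant on the safe part of each cell.
\end{lemm}

\begin{proof}
By symmetry it is enough to treat $\sigma$. Fix a cell. Let $\ell$ be the line spanned by the side that contains $e_0(\theta)$, and let $d_+$ and $d_-$ be the directions of the sides that contain $e_1(\theta)$ and $e_{-1}(\theta)$. These three directions are distinct by Lemma \ref{hexagon} (b). The points $q+e(\theta)$ with $\theta$ safe in this cell form a segment $I\subset q+\ell$.

Let $\tau\in T$ be small, and let $x=q+e$ be a point of $q+\ell$ in or close to $I$. Move from $x$ parallel to $d_-$ to a point $x'\in q+\tau w+\ell$, and then parallel to $d_+$ to a point $x''=q+\tilde e\in q+\ell$. Then $x''-x=\tau v$, where $v$ is a nonzero vector parallel to $\ell$ that depends on neither $x$ nor $\tau$.

The vector $x-(q+Se)=S^{-1}e$ lies in the interior of a side of direction $d_-$, so $x$ and $x'$ are both adjacent to $q+Se$. In the same way, $x''$ and $x'$ are both adjacent to $q+S^{-1}\tilde e$. By Property S, applied at $q$ and at $q+\tau w$, all five points have color $3$ or $4$. Therefore
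$$c(x)=c(x')=c(x+\tau v).$$
Safety gives a margin of $2\varepsilon$ where Property S needs only $\varepsilon$. So there is $r>0$ such that this holds for all $\tau\in T\cap(-r,r)$ and all $x\in q+\ell$ within distance $r|v|$ of $I$.

Any two points of $I$ differ by a finite sum of steps $\pm\tau v$ with $\tau\in T\cap(-r,r)$. Order these steps so that each is directed toward the target point, stopping when it is reached. The resulting walk stays within distance $r|v|$ of $I$, so its two ends have the same color.
\end{proof}

The second split point allows us to pass from one cell to the next.

\begin{lemm}\label{arcs}
The function $\sigma$ takes the same value at all safe points of $J$.
\end{lemm}

\begin{proof}
Put $t=q'-q$, and let $s_0$ be a quarter of the length of the shortest cell. Since $\eta$ is small, $C_0\varepsilon<s_0$.

First let $\theta$ be the midpoint of a cell. By Lemma \ref{hexagon} (c), and because $|t|<\eta$, the function $s\mapsto\Vert t+e_1(\theta+s)-e_0(\theta)\Vert$ is less than $1$ at $-s_0$ and greater than $1$ at $s_0$. So $q+e_0(\theta)$ is adjacent to $q'+e_1(\theta+s)$ for some $|s|\leq s_0$, and $\theta+s$ is safe. Since the colors alternate, Lemma \ref{cell} gives $\sigma=\sigma'$ on the safe part of this cell.

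Now let $\theta$ be the common end of two cells. Choose $k$ such that
$$y=e_{k+2}(\theta)=e_{k+1}(\theta)-e_k(\theta)$$
is a vertex of $\cP$. The two sides through $y$ give two independent linear forms that are bounded above by $\Vert\cdot\Vert$ and equal $1$ at $y$. Hence $\max(\Vert y+t\Vert,\Vert y-t\Vert)\geq1+\kappa|t|$, where $\kappa>0$ depends only on $\cP$. Exchanging $q$ and $q'$ if necessary, we may assume that $\Vert y+t\Vert\geq1+\kappa|t|$. Consider
$$\varphi(s)=\Vert t+e_{k+1}(\theta-s)-e_k(\theta+s)\Vert\qquad(0\leq s\leq s_0).$$
This function has a Lipschitz constant $C_1$ depending only on $\cP$. We have $\varphi(0)\geq1+\kappa|t|$, while $\varphi(s_0)<1$ by Lemma \ref{hexagon} (c), again because $\eta$ is small. So $\varphi(s)=1$ for some $s$ with
$$s_0\geq s\geq\frac{\kappa|t|}{C_1}>\frac{\kappa M\varepsilon}{C_1}\geq C_0\varepsilon,$$
the last inequality holding because $M$ is large. Thus $\theta+s$ and $\theta-s$ are safe points of the two cells, and $q+e_k(\theta+s)$ is adjacent to $q'+e_{k+1}(\theta-s)$. It follows that $\sigma(\theta+s)=\sigma'(\theta-s)=\sigma(\theta-s)$.
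\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Suppose that a proper $4$-coloring exists, and keep the notation above. By Lemma \ref{arcs}, for safe $\theta$ the point $q+e_k(\theta)$ has one of the colors $3,4$ when $k$ is even, and the other when $k$ is odd. The triangle of Lemma \ref{triangle} depends only on $\cP$, so for $\eta$ small the six parameters appearing in that lemma are safe. Each point $q+z_l$ is then adjacent to a point of color $3$ and to a point of color $4$. The three pairwise adjacent points $q+z_1,q+z_2,q+z_3$ can only use the colors $1$ and $2$, a contradiction.
\end{proof}

\end{document}
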